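\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{qu}{Question}

\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pinit}{p_{\mathrm{init}}}
\newcommand{\pter}{p_{\mathrm{ter}}}
\newcommand{\len}[1]{\lvert #1 \rvert}

\begin{document}

\title{On Groups and Automata with Nilpotent Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuyama showed that an automaton over an abelian group \(G\) accepting the word problem of a group \(H\) yields a homomorphism from a subgroup of \(G\) onto a finite index subgroup of \(H\), and asked whether this holds for every \(G\).
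We prove it for nilpotent groups of class two, provided that either \([G,G]\) has rank at most one or the automaton runs in subexponential time.
The proof is combinatorial, allows arbitrary acceptance conditions, and bounds the index by the number of states.
We also show that the general answer is negative.
Among finitely generated elementary amenable groups, the statement holds for polynomial time automata over all direct powers of \(G\) exactly when \(G\) is virtually nilpotent of class at most two.
\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a group.
A \emph{\(G\)-automaton} is a non-deterministic finite automaton whose transitions also multiply a register by elements of \(G\).
A computation succeeds if it leads from the initial state to the terminal state and the product of these elements is \(1_G\).
Transitions need not read a letter, so a computation may be much longer than its input.
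We also consider \emph{generalized} \(G\)-automata, in which success is an arbitrary condition on the last state and the last register content.
(Section~\ref{sec-automata} has the definitions.)

The \emph{word problem} of a finitely generated group \(H\) is the language of words in the generators that are equal to \(1_H\).
Kambites~\cite{Kam}, following Elston and Ostheimer~\cite{EO}, asked how \(H\) is related to \(G\) when a \(G\)-automaton accepts this language.
For deterministic automata he proved that a finite index subgroup of \(H\) embeds in \(G\).
Let us call \(H\) a \emph{virtual section} of \(G\) if some subgroup of \(G\) maps homomorphically onto a finite index subgroup of \(H\).
The following was proposed for the non-deterministic case.

\begin{qu}[Yuyama {\cite[Question 2]{Yuy}}]\label{qu-section}
If a \(G\)-automaton accepts the word problem of \(H\), must \(H\) be a virtual section of \(G\)?
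Can the homomorphism be read off from the automaton?
\end{qu}

\begin{thm}[Elder, Kambites, and Ostheimer~\cite{EKO}, 2008; Yuyama~\cite{Yuy}, 2022]\label{thm-known}
The answer to Question~\ref{qu-section} is affirmative for virtually abelian \(G\).
\end{thm}

\noindent
The proof in \cite{EKO} goes through Gromov's polynomial growth theorem.
The combinatorial construction of the homomorphism is the main theorem of \cite{Yuy}.
It uses lemmas of Higman and B.~H.~Neumann to show that one of finitely many candidate subgroups has finite index.

Less is known for nilpotent \(G\).
Salehi, D'Alessandro, and Say~\cite{SDS} showed, by counting configurations, that \(H\) cannot have exponential growth if the automaton runs in polynomial time.
They asked whether, without a time bound, an automaton over the Heisenberg group \(H_3(\Z)\) can accept the word problem of the free group \(F_2\).

In this paper, we extend Theorem~\ref{thm-known} to nilpotent groups of class two, and we show that it cannot be extended to class three.
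Call \(G\) \emph{Heisenberg-like} if it is nilpotent of class at most two and \([G,G]\) has torsion-free rank at most one.
All abelian groups and all the groups \(H_{2m+1}(\Z)\times\Z^n\) are Heisenberg-like.

\begin{thm}\label{thm-main}
Let \(G\) be a nilpotent group of class at most two, and let \(A\) be a generalized \(G\)-automaton accepting the word problem of a finitely generated group \(H\).
Suppose that \(G\) is Heisenberg-like or that \(A\) runs in subexponential time.
Then \(A\) has a strongly connected subgraph \(\Delta\) such that:
\begin{enumerate}
\item every input word is read along some path in \(\Delta\), and every path in \(\Delta\) is a subword of an accepting path in \(A\),
\item for each vertex \(p\) of \(\Delta\), sending the register label of a closed path at \(p\) in \(\Delta\) to the value of its input label defines a homomorphism from a subgroup \(G(\Delta,p)\) of \(G\) onto a subgroup \(H(\Delta,p)\) of \(H\), and
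\item the index of \(H(\Delta,p)\) in \(H\) is at most the number of vertices of \(\Delta\).
\end{enumerate}
\end{thm}

\noindent
The bound in (3) is attained when \(G\) is trivial and \(A\) is the Cayley graph of a finite group.
Theorem~\ref{thm-main} gives the following characterization; see Section~\ref{sec-automata} for the deduction.

\begin{cor}\label{cor-main}
Let \(G\) be virtually nilpotent of class at most two.
For a finitely generated group \(H\), the following are equivalent:
\begin{enumerate}
\item \(H\) is a virtual section of \(G\);
\item a \(G\)-automaton accepts the word problem of \(H\) in polynomial time;
\item a \(G\)-automaton accepts the word problem of \(H\) in subexponential time.
\end{enumerate}
If \(G\) is virtually Heisenberg-like, they are also equivalent to acceptance by a \(G\)-automaton, or by a generalized one, with no time bound.
\end{cor}

For example, a subgroup of \(H_3(\Z)\) is abelian of rank at most two or contains a copy of \(H_3(\Z)\) with finite index, and every proper quotient of \(H_3(\Z)\) is virtually abelian of rank at most two.
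Hence an \(H_3(\Z)\)-automaton accepts the word problem of \(H\) if and only if \(H\) is virtually \(1\), \(\Z\), \(\Z^2\), or \(H_3(\Z)\).
This excludes \(F_2\), which answers the question from \cite{SDS}, and it even excludes \(\Z^3\).

The next two theorems show that both classes of groups in Theorem~\ref{thm-main} are best possible.
We state them for elementary amenable groups, which include all virtually solvable groups.
(If \(G\) contains \(F_2\), then every finitely generated group is a virtual section of \(G\).)

\begin{thm}\label{thm-poly}
For a finitely generated elementary amenable group \(G\), the following are equivalent:
\begin{enumerate}
\item \(G\) is virtually nilpotent of class at most two;
\item for all \(n\geq1\), every finitely generated group whose word problem is accepted by a \(G^n\)-automaton in polynomial time is a virtual section of \(G^n\).
\end{enumerate}
\end{thm}

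\noindent
In particular, Question~\ref{qu-section} has a negative answer.
Proposition~\ref{prop-engel} gives an explicit automaton that accepts the word problem of \(\Z^{16}\) in quadratic time over a nilpotent group of class three and Hirsch length \(15\).

\begin{thm}\label{thm-general}
Let \(G\) be a finitely generated elementary amenable group that is not virtually Heisenberg-like.
Then every language is accepted by a generalized \(G\)-automaton.
\end{thm}

We take promising paths and the use of scattered subwords from \cite{Yuy}.
The idea of collecting the occurrences of a generator into few places in a group of class two goes back to Stoll~\cite{Sto}.
The closest results that we know are those of Bodart~\cite{Bod} on rational subsets of \(H_3(\Z)\) and of Shafrir~\cite{Sha} on submonoids of Heisenberg-like groups; the latter also exploits that commutators change by bounded amounts along a word.
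Those results rewrite a word as a product of boundedly many powers.
Our task is to make a prescribed subword appear, while respecting the transitions of the automaton.

Theorem~\ref{thm-poly} uses direct powers and Theorem~\ref{thm-general} uses generalized acceptance, so they do not decide Question~\ref{qu-section} for every individual group.
We leave the following cases open.

\begin{qu}
Is the answer to Question~\ref{qu-section} affirmative for \(G=H_3(\Z)\times H_3(\Z)\) with no time bound?
Is it affirmative for all nilpotent \(G\) if the automaton runs in linear time?
\end{qu}

\section{Preliminaries}

\subsection{Words, subwords, and scattered subwords}

Alphabets are finite and non-empty.
The empty word is \(\varepsilon\), and \(\len{u}\) is the length of a word \(u\).
We call \(u\) a \emph{subword} of \(v\), and say that \(v\) \emph{contains} \(u\), if \(v=xuy\) for some words \(x,y\).
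We call \(u\) a \emph{scattered subword} of \(v\) if it results from deleting letters of \(v\).
The \emph{Parikh vector} \(\pi(u)\) lists the number of occurrences of each letter in \(u\).

\subsection{Word problem for groups}

Given a surjective monoid homomorphism \(\rho\colon\Sigma^*\to H\), put \(\WP_\rho(H)=\rho^{-1}(1_H)\).
A change of \(\rho\) amounts to substituting words for letters.
It affects neither acceptance by the automata below nor the time bounds that we consider.

\subsection{Graphs and paths}

Graphs are finite and directed, and may have loops and parallel edges.
Let \(\Gamma\) be a graph with vertex set \(V\) and edge set \(E\).
We regard paths as words over \(E\), with one empty path at each vertex.
A path is \emph{closed at \(p\)} if it starts and ends at \(p\).
A \emph{short loop} is a non-empty closed path of length at most \(\len{V}\).
Every non-empty closed path contains a short loop.

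\begin{defi}
A \emph{padding} of a path \(\omega=e_1\dotsm e_m\) (\(m\geq1\), \(e_i\in E\)) is a path together with a factorization
\(e_1\alpha_1e_2\dotsm\alpha_{m-1}e_m\).
The paths \(\alpha_i\), which are necessarily closed, are its \emph{gaps}.
Its \emph{profile} is \((\len{\alpha_1},\dots,\len{\alpha_{m-1}})\), and profiles are ordered lexicographically.
\end{defi}

A path having \(\omega\) as a scattered subword contains a padding of \(\omega\).
If \(\sigma\) is a non-empty closed path, then a padding of \(\sigma^k\) with fewer than \(k\) non-empty gaps contains \(\sigma\), since each gap interrupts at most one copy of \(\sigma\).

\subsection{\texorpdfstring{\(G\)}{G}-automata}\label{sec-automata}

A \emph{generalized \(G\)-automaton} \(A\) consists of a graph \(\Gamma\), labelings \(\ell_G\colon E\to G\) and \(\ell_\Sigma\colon E\to\Sigma\cup\{\varepsilon\}\), an initial vertex \(\pinit\), and an arbitrary set \(S\subseteq V\times G\).
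The labelings extend multiplicatively to paths, and a path \(\alpha\) \emph{reads} the word \(\ell_\Sigma(\alpha)\).
A path \(\alpha\) from \(\pinit\) to \(q\) is \emph{accepting} if \((q,\ell_G(\alpha))\in S\).
The accepted language consists of the words read by accepting paths.
A \emph{\(G\)-automaton} is the special case \(S=\{(\pter,1_G)\}\).

Let \(T_A(n)\) be the least positive integer such that each accepted word of length at most \(n\) is read by some accepting path of length at most \(T_A(n)\).
We say that \(A\) runs in \emph{polynomial time} if \(T_A\) is bounded by a polynomial, and in \emph{subexponential time} if \(\log T_A(n)=o(n)\).

A path is \emph{promising} if it is a subword of an accepting path.
Two paths are \emph{equivalent} if they have the same source, the same target, and the same label in \(G\).

The following is a variant of the usual finite index construction (cf.~\cite[Proposition 8]{EKO}).

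\begin{prop}\label{prop-simulation}
Let \(G'\) be a virtual section of \(G\), and let \(A\) be a generalized \(G'\)-automaton accepting a language \(L\).
\begin{enumerate}
\item Some generalized \(G\)-automaton \(B\) accepts \(L\) and has \(T_B=T_A\).
\item If \(G\) is virtually nilpotent and \(A\) is a \(G'\)-automaton running in polynomial time, then some \(G\)-automaton accepts \(L\) in polynomial time.
\end{enumerate}
\end{prop}

\begin{proof}
Let \(f\) map \(K\leq G\) onto a finite index subgroup \(G'_0\) of \(G'\).
Choose representatives \(r_x\) of the cosets \(x\in G'_0\backslash G'\), with \(r_o=1\) for the trivial coset \(o\).
The vertices of \(B\) are the pairs \((p,x)\), and its initial vertex is \((\pinit,o)\).
An edge of \(A\) from \(p\) to \(q\) with register label \(g\) gives, for each \(x\), an edge from \((p,x)\) to \((q,xg)\).
The new edge has the same input label, and its register label is a preimage of \(r_xgr_{xg}^{-1}\) under \(f\).
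Paths from the two initial vertices correspond bijectively.
If a path in \(B\) ends at \((q,x)\) with label \(k\), then the corresponding path in \(A\) has label \(f(k)r_x\).
Accepting when \((q,f(k)r_x)\in S\) proves (1).

For (2), let \(K_1\) be the subgroup generated by the labels of \(B\), and put \(N=K_1\cap\ker f\).
The accepting paths of \(B\) are those ending at \((\pter,o)\) with label in \(N\).
A subgroup of a finitely generated virtually nilpotent group is finitely generated and at most polynomially distorted (see \cite{Osi}).
Join \((\pter,o)\) to a new terminal vertex by an edge with trivial labels.
At the new vertex, attach loops that read \(\varepsilon\) and carry the generators of \(N\) and their inverses.
These loops can cancel exactly the elements of \(N\), and polynomially many steps suffice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main} from Theorem~\ref{thm-main}]
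An \(H\)-automaton with one vertex accepts the word problem of \(H\) in linear time.
Thus (1) implies (2) by Proposition~\ref{prop-simulation}, and (2) implies all the other acceptance conditions.
Conversely, \(G\) is a virtual section of each of its finite index subgroups.
By Proposition~\ref{prop-simulation}(1), we may therefore pass to a finite index subgroup to which Theorem~\ref{thm-main} applies.
\end{proof}

\section{Proof of the main theorem}

In this section \(G\) is nilpotent of class at most two, and \(A\) is a generalized \(G\)-automaton accepting \(\WP_\rho(H)\).
We may assume that the edge labels generate \(G\).
Then \(C=[G,G]\) is a finitely generated central subgroup.
We write \(\ell_H=\rho\circ\ell_\Sigma\), and we let \(s\) be the number of short loops in \(\Gamma\).

We begin with the observation behind \cite[Lemma 2]{Yuy}.

\begin{lem}\label{lem-promising}
If \(\omega\) is promising and \(\omega'\) is equivalent to \(\omega\), then \(\omega'\) is promising and \(\ell_H(\omega')=\ell_H(\omega)\).
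\end{lem}

\begin{proof}
If \(\alpha\omega\beta\) is accepting, then so is \(\alpha\omega'\beta\).
Both paths have value \(1_H\) under \(\ell_H\), and we cancel \(\ell_H(\alpha)\) and \(\ell_H(\beta)\).
\end{proof}

Our convention for commutators is \(xy=yx[x,y]\).
In \(G\), the commutator is central and multiplicative in each argument.
Moving the copies of \(\ell_G(\tau)\) to the left gives
\begin{equation}\label{eq-collect}
\begin{split}
&\ell_G(\gamma_0\tau^{k_1}\gamma_1\dotsm\tau^{k_r}\gamma_r)\\
&\qquad=\ell_G(\tau)^{k_1+\dots+k_r}\,\ell_G(\gamma_0\dotsm\gamma_r)
\prod_{j=1}^r[\ell_G(\gamma_0\dotsm\gamma_{j-1}),\ell_G(\tau)]^{k_j}.
\end{split}
\end{equation}
For fixed \(\tau\) and \(\gamma_0,\dots,\gamma_r\), this label therefore depends only on \(\sum_jk_j\) and \(\sum_jk_j\pi(\gamma_0\dotsm\gamma_{j-1})\).

\begin{defi}
A strongly connected subgraph \(\Delta\) of \(\Gamma\) is a \emph{core} if all paths in \(\Delta\) are promising and every word in \(\Sigma^*\) is read by a path in \(\Delta\).
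\end{defi}

Most of the work is to find a core.
We first do so under the time bound.
The pigeonhole argument in the next lemma follows Eisenbrand and Shmonin~\cite{ES}.

\begin{lem}\label{lem-log}
Let \(\sigma\) be a non-empty closed path, and let \(\alpha\) be a path of length \(T\) having \(\sigma^k\) as a scattered subword.
If
\[
k>s(\len{E}+1)\log_2(T^2+1),
\]
then \(\alpha\) is equivalent to a path containing \(\sigma\).
\end{lem}

\begin{proof}
The path \(\alpha\) contains a padding of \(\sigma^k\).
Among the paddings of \(\sigma^k\) with the same length and the same label in \(G\), choose one, \(\beta\), with greatest profile.
It suffices to show that \(\beta\) has fewer than \(k\) non-empty gaps.

Suppose that a short loop \(\tau\) occurs in \(r\) different gaps.
Select one occurrence in each, and write \(\beta=\gamma_0\tau\gamma_1\dotsm\tau\gamma_r\).
Put
\[
v_j=(1,\pi(\gamma_0\dotsm\gamma_{j-1}))\in\Z^{\len{E}+1}\qquad(1\leq j\leq r).
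\]
All subset sums of these vectors have coordinates between \(0\) and \(T^2\).
If \(2^r>(T^2+1)^{\len{E}+1}\), two subsets have the same sum.
This gives a non-trivial relation \(\sum_jc_jv_j=0\) with \(c_j\in\{-1,0,1\}\), and we may take the first non-zero coefficient to be \(1\).
Replace the \(j\)-th selected occurrence by \(\tau^{1+c_j}\) for every \(j\).
The length is unchanged, and so is the label, by \eqref{eq-collect}.
The profile increases, which is a contradiction.

Hence each short loop occurs in at most \((\len{E}+1)\log_2(T^2+1)\) gaps.
Every non-empty gap contains one of the \(s\) short loops, and the lemma follows.
\end{proof}

\begin{prop}\label{prop-core-time}
If \(A\) runs in subexponential time, then it has a core.
\end{prop}

\begin{proof}
Fix a non-empty word \(u\in\WP_\rho(H)\).
For each \(N\), choose an accepting path \(\alpha_N\) reading \(u^{N\len{V}}\), with \(\log\len{\alpha_N}=o(N)\).
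Cut \(\alpha_N\) into \(N\) pieces, each reading \(u^{\len{V}}\).
By the pigeonhole principle, each piece contains a closed path reading a positive power of \(u\).
At least \(N/2^{\len{E}}\) of these closed paths use exactly the same set of edges.
Restrict to infinitely many \(N\) for which this set is the same, and let \(\Delta_u\) be the subgraph that it spans.
Then \(\Delta_u\) is strongly connected and has a path reading \(u\).

Let \(\sigma\) be a non-empty closed path in \(\Delta_u\).
By selecting one edge from each of the closed paths above, we find \(\sigma^k\) as a scattered subword of \(\alpha_N\), where \(k=\lfloor N/(2^{\len{E}}\len{\sigma})\rfloor\).
For large \(N\), Lemma~\ref{lem-log} shows that \(\sigma\) is promising.
Every path in \(\Delta_u\) extends to such a \(\sigma\), and so is promising.

Now choose \(u_j\in\WP_\rho(H)\) containing all words of length at most \(j\).
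Some subgraph equals \(\Delta_{u_j}\) for infinitely many \(j\), and it is a core.
\end{proof}

We turn to Heisenberg-like groups, where the length of a path is no longer under control.
For the next three lemmas, assume that \(G\) is Heisenberg-like.
Fix a homomorphism \(\varphi\colon C\to\Z\) with finite kernel and a strongly connected subgraph \(\Delta\) with at least one edge.
All paths in these lemmas lie in \(\Delta\).

\begin{defi}
A path \(\beta\) is a \emph{rearrangement} of \(\alpha\) if it has the same source, target, and Parikh vector.
In that case put
\[
\delta(\alpha,\beta)=\ell_G(\alpha)^{-1}\ell_G(\beta)\in C,
\qquad d(\alpha,\beta)=\varphi(\delta(\alpha,\beta)).
\]
A \emph{transfer} replaces a path \(\gamma_0\tau\gamma_1\gamma_2\) by a path \(\gamma_0\gamma_1\tau\gamma_2\), or conversely, where \(\tau\) is a short loop and \(\gamma_1\) is closed at the same vertex.
\end{defi}

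The function \(d\) is additive along a sequence of rearrangements.
Since \(C\) is central, we also have \(\delta(\xi\alpha\eta,\xi\beta\eta)=\delta(\alpha,\beta)\).
We first show that a prescribed subword can be created at the cost of an error whose sign we may choose.

\begin{lem}\label{lem-sign}
Let \(\theta\) be a non-empty closed path, and let \(\alpha\) have \(\theta^{s+1}\) as a scattered subword.
Then sequences of transfers turn \(\alpha\) into paths \(\alpha^+\) and \(\alpha^-\), both containing \(\theta\), such that
\(d(\alpha,\alpha^-)\leq0\leq d(\alpha,\alpha^+)\).
\end{lem}

\begin{proof}
We may assume that \(\alpha\) is a padding of \(\theta^{s+1}\).
Consider the finitely many paddings reachable from it by transfers between gaps.
Among those that maximize \(d(\alpha,\cdot)\), let \(\alpha^+\) have the greatest profile.
Then \(d(\alpha,\alpha^+)\geq0\).

Suppose that a short loop \(\tau\) occurs in two gaps, and write \(\alpha^+=\gamma_0\tau\gamma_1\tau\gamma_2\) accordingly.
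By \eqref{eq-collect}, the transfers to \(\gamma_0\tau^2\gamma_1\gamma_2\) and to \(\gamma_0\gamma_1\tau^2\gamma_2\) change \(d\) by opposite amounts.
By maximality both amounts are zero.
But the first transfer increases the profile, a contradiction.
So at most \(s\) gaps are non-empty, and \(\alpha^+\) contains \(\theta\).
To obtain \(\alpha^-\), replace \(\varphi\) by \(-\varphi\).
\end{proof}

One transfer may change \(d\) by a very large amount.
We will break it into bounded changes by carrying the short loop along with an auxiliary closed path.
Fix a non-empty closed path \(\kappa\) through all vertices of \(\Delta\).
For each vertex \(p\), fix a cyclic shift \(\kappa_p\) of \(\kappa\) that starts at \(p\).
A \emph{small step} replaces a subword of length at most \(\len{\kappa}+\len{V}+1\) by a rearrangement of that subword.
Write \(\alpha\approx\beta\) if a sequence of small steps leads from \(\alpha\) to \(\beta\).

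\begin{lem}\label{lem-carry}
Let \(\alpha\) be a path from \(p\) to \(q\), and let \(\beta\) be obtained from \(\alpha\) by transfers.
Then \(\kappa_p\alpha\approx\kappa_p\beta\) and \(\alpha\kappa_q\approx\beta\kappa_q\).
\end{lem}

\begin{proof}
Let \(\lambda\) be any closed path through all vertices with \(\len{\lambda}\leq\len{\kappa}+\len{V}\), and choose a cyclic shift \(\lambda_v\) starting at each vertex \(v\).
For an edge \(e\) from \(v\) to \(w\), replacing \(\lambda_ve\) by \(e\lambda_w\) is a small step.
Hence \(\lambda_v\gamma\approx\gamma\lambda_w\) for every path \(\gamma\) from \(v\) to \(w\).

Consider one transfer, with \(\tau\) and \(\gamma_1\) closed at \(v\).
Apply the previous paragraph to \(\kappa\), and to \(\lambda=\lambda_v=\kappa_v\tau\).
We get
\[
\kappa_p\gamma_0\tau\gamma_1\gamma_2
\approx\gamma_0(\kappa_v\tau)\gamma_1\gamma_2
\approx\gamma_0\gamma_1(\kappa_v\tau)\gamma_2
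\approx\kappa_p\gamma_0\gamma_1\tau\gamma_2.
\]
This proves the first assertion.
The second follows from \(\alpha\kappa_q\approx\kappa_p\alpha\) and \(\beta\kappa_q\approx\kappa_p\beta\).
\end{proof}

Call a path in \(\Delta\) \emph{\(N\)-rich} if it is a concatenation of \(N\) paths, each of which uses every edge of \(\Delta\).

\begin{lem}\label{lem-rich}
For every closed path \(\sigma\) in \(\Delta\), there is an \(N\) such that every \(N\)-rich path in \(\Delta\) is equivalent to a path containing \(\sigma\).
\end{lem}

\begin{proof}
Let \(\sigma\) be closed at \(p\).
Only finitely many pairs of subwords are exchanged in small steps, so there is a constant \(B\) such that a small step changes \(d\) by at most \(B\).
Let \(F\) be the set of all \(z\in C\) with \(\len{\varphi(z)}\leq B\) that have the form \(\delta(\mu,\nu)\) for a path \(\mu\) in \(\Delta\) and a rearrangement \(\nu\) of it.
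This set is finite because \(\ker\varphi\) is finite.
For each \(z\in F\), choose such a pair \((\mu_z,\nu_z)\).
By strong connectivity, some closed path \(\chi\) at \(p\) contains all the \(\nu_z\).
Put
\[
\theta=\kappa_p\,\sigma\chi\,\kappa_p,\qquad N=2(s+1)\len{\theta}.
\]

Let \(\alpha\) be \(N\)-rich.
Then \(\alpha=\alpha_1\alpha_2\), where both factors have \(\theta^{s+1}\) as a scattered subword.
Take \(\alpha_1^+\) and \(\alpha_2^-\) from Lemma~\ref{lem-sign}, and put
\[
a=d(\alpha_1,\alpha_1^+)\geq0,\qquad b=d(\alpha_2,\alpha_2^-)\leq0.
\]

Suppose first that \(a+b\leq0\), and write \(\alpha_1^+=\xi\,\sigma\chi\,\kappa_p\eta\).
Lemma~\ref{lem-carry} gives \(\kappa_p\eta\alpha_2\approx\kappa_p\eta\alpha_2^-\).
So small steps lead from \(\alpha_1^+\alpha_2\) to \(\alpha_1^+\alpha_2^-\) without touching the prefix \(\xi\sigma\chi\).
Along the way, \(d(\alpha,\cdot)\) goes from \(a\geq0\) to \(a+b\leq0\).

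Suppose next that \(a+b>0\), and write \(\alpha_2^-=\xi\kappa_p\,\sigma\chi\,\eta\).
Lemma~\ref{lem-carry} gives \(\alpha_1\xi\kappa_p\approx\alpha_1^+\xi\kappa_p\).
So small steps lead from \(\alpha_1\alpha_2^-\) to \(\alpha_1^+\alpha_2^-\) without touching the suffix \(\sigma\chi\eta\).
Along the way, \(d(\alpha,\cdot)\) goes from \(b\leq0\) to \(a+b>0\).

In either case we meet a rearrangement \(\beta\) of \(\alpha\) that contains \(\sigma\chi\) and satisfies \(\len{d(\alpha,\beta)}\leq B\).
Then \(z=\delta(\alpha,\beta)\) belongs to \(F\).
Inside this occurrence of \(\chi\), replace \(\nu_z\) by \(\mu_z\).
The resulting path still contains \(\sigma\), and its label is \(\ell_G(\beta)z^{-1}=\ell_G(\alpha)\).
\end{proof}

\begin{prop}\label{prop-core-heis}
If \(G\) is Heisenberg-like, then \(A\) has a core.
\end{prop}

\begin{proof}
Call \(D\subseteq E\) \emph{complete} if every word is read by a promising path with all its edges in \(D\).
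The set \(E\) is complete, since every word is a prefix of a word in \(\WP_\rho(H)\).
Let \(D\) be a minimal complete set, and let \(\Delta\) be the subgraph that it spans.

For each \(e\in D\), there is a word \(u_e\) that no promising path with edges in \(D\setminus\{e\}\) reads.
Let \(u\) be the concatenation of the words \(u_e\).
Subwords of promising paths are promising, so a promising path in \(\Delta\) that reads \(u^N\) is \(N\)-rich.
Such a path exists for every \(N\), by completeness.
The case \(N=2\) shows that \(\Delta\) is strongly connected.
By Lemmas~\ref{lem-promising} and~\ref{lem-rich}, every closed path in \(\Delta\) is promising, and hence so is every path in \(\Delta\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Propositions~\ref{prop-core-time} and~\ref{prop-core-heis} provide a core \(\Delta\), which is assertion (1).
Fix a vertex \(p\) of \(\Delta\), and consider the monoid
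\[
M=\{\,(\ell_G(\sigma),\ell_H(\sigma))\mid\text{\(\sigma\) is a closed path at \(p\) in \(\Delta\)}\,\}\subseteq G\times H.
\]
By Lemma~\ref{lem-promising}, \(M\) projects injectively to \(G\).
Groups of class at most two satisfy Mal'cev's identity \(xy^2x=yx^2y\), so \(M\) satisfies it too.
Thus \(x^{-1}y=(y^2x)(x^2y)^{-1}\) for all \(x,y\in M\).
This gives \(M^{-1}M\subseteq MM^{-1}\), so \(MM^{-1}\) is a subgroup of \(G\times H\).
If \(x,y\in M\) and \(xy^{-1}\) has first coordinate \(1_G\), then \(x=y\).
Therefore \(MM^{-1}\) is the graph of a homomorphism from its first projection \(G(\Delta,p)\) onto its second projection \(H(\Delta,p)\).
This proves (2).

Put \(K=H(\Delta,p)\).
For a path \(\gamma\) in \(\Delta\) from \(p\) to \(q\), the coset \(K\ell_H(\gamma)\) depends only on \(q\), as one sees by appending a fixed path from \(q\) to \(p\).
Let \(X=\{x_1,\dots,x_m\}\) be the set of these cosets, so that \(m\) is at most the number of vertices of \(\Delta\).
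Since every word \(w\) is read in \(\Delta\), there is an \(x\in X\) such that \(x\rho(v)\in X\) for all prefixes \(v\) of \(w\).
If \(X\neq K\backslash H\), the surjectivity of \(\rho\) lets us choose words \(w_1,\dots,w_m\), one after another, with \(x_i\rho(w_1\dotsm w_i)\notin X\).
Then no \(x\in X\) works for \(w=w_1\dotsm w_m\).
Hence \(X=K\backslash H\), which proves (3).
\end{proof}

\section{Proofs of the converse theorems}

Let \(P_j\) be the additive group of polynomials in \(\Z[t]\) of degree at most \(j\).
We use the groups
\[
U=P_2\rtimes\Z,\qquad W=(P_1\times P_1)\rtimes\Z,
\]
both with the multiplication \((f,x)(g,y)=(f(t)+g(t+x),x+y)\).
The group \(U\) is a discrete Engel group; it has class three and Hirsch length four.
The group \(W\) has class two.

When the register holds \((f,x)\), we call \(x\) the \emph{position}.
A \emph{step} to the right or left is multiplication by \((0,1)\) or \((0,-1)\).
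To \emph{deposit} \(g\) is to multiply by \((g,0)\), which adds \(g(t+x)\) to \(f\).

\begin{lem}\label{lem-minimal}
Let \(G\) be finitely generated and virtually nilpotent.
If \(G\) is not virtually of class at most two, then \(U\) is a virtual section of \(G\).
If \(G\) is virtually of class at most two but not virtually Heisenberg-like, then \(W\) is a virtual section of \(G\).
\end{lem}

\begin{proof}
Pass to a torsion-free nilpotent subgroup of finite index, and let \(\mathfrak g\) be its rational Lie algebra.
We use the Mal'cev correspondence \cite[Chapter 6]{Seg}.
If a subalgebra \(\mathfrak h\) maps onto the Lie algebra of \(U\), then the image of \(G\cap\exp\mathfrak h\) is a finitely generated group with the same Mal'cev completion as \(U\).
It is therefore commensurable with \(U\), and \(U\) is a virtual section of \(G\).
The same holds for \(W\).
So it suffices to find their Lie algebras as subquotients of \(\mathfrak g\).

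In the first case, pass to a quotient of class exactly three.
If \([x,[x,y]]\) vanished identically, then \([x,[y,z]]\) would be alternating, and hence zero by the Jacobi identity.
So we can choose \(x,y\) with \(z=[x,y]\) and \(w=[x,z]\neq0\).
In the subalgebra generated by \(x\) and \(y\), factor out a complement of the line through \(w\) in the central subspace spanned by \(w\) and \([y,z]\).
Now \([y,z]=cw\) for some scalar \(c\), and we replace \(y\) by \(y-cx\).
We obtain a basis \(x,y,z,w\) whose only non-zero brackets are \([x,y]=z\) and \([x,z]=w\).
This is the Lie algebra of \(U\).

In the second case, \(\mathfrak g\) has class two and there are linearly independent brackets \([a,b]\) and \([a',b']\).
If every \(\ad x\) had rank at most one, then \([a,b']\) and \([a',b]\) would be multiples of both of these brackets, and so would vanish.
But then \(\ad(a+a')\) would have rank at least two.
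Thus there are \(x,y_1,y_2\) such that \(z_1=[x,y_1]\) and \(z_2=[x,y_2]\) are independent.
In the subalgebra that they generate, factor out \([y_1,y_2]\) if it is independent of \(z_1,z_2\).
Then \([y_1,y_2]=c_1z_1+c_2z_2\) for some scalars \(c_1,c_2\).
Replacing \(y_1,y_2\) by \(y_1-c_2x\) and \(y_2+c_1x\) makes them commute, and gives the Lie algebra of \(W\).
\end{proof}

In class three, a sum of squares can force arbitrarily many loops to have the same length.
This lets one counter do the work of two.

\begin{prop}\label{prop-engel}
For every \(k\geq1\), a \((U\times\Z^{k+3})\)-automaton accepts the word problem of \(\Z^{2k}\) in quadratic time.
\end{prop}

\begin{proof}
The input letters are \(x_j^{\pm1}\) and \(y_j^{\pm1}\) for \(1\leq j\leq k\).
Call the counters \(c_1,\dots,c_k,d_1,d_2,d_3\).
In a \emph{trip}, the automaton moves to any position, deposits \(t^2\), takes any number of steps to the right, and deposits \(t^2\) again.
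We call the steps between the two deposits \emph{counted}.
The automaton has three phases.
\begin{enumerate}
\item It makes one trip for each input letter, and then one last trip that reads nothing.
Each trip adds \(2\) to \(d_1\) and \(1\) to \(d_3\), and each counted step adds \(1\) to \(d_2\).
A trip reading \(x_j^{\pm1}\) adds \(\pm1\) to \(c_j\) once.
A trip reading \(y_j^{\pm1}\) adds \(\pm1\) to \(c_j\) at every counted step.
In the last trip, each counted step may subtract \(1\) from \(d_3\).
\item It moves to any position \(m\).
There it deposits \(t^2\) any number of times, each time subtracting \(1\) from \(d_1\).
Then it deposits \(-2t\) any number of times, each time subtracting \(1\) from \(d_2\).
\item It moves to any position, deposits \(-t^2\) any number of times, and stops.
\end{enumerate}
All choices are non-deterministic, and finitely many states suffice.

Consider an accepting path with \(N\) trips, so that the input has length \(N-1\).
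Suppose that the \(i\)-th trip makes its deposits at \(a_i\) and \(b_i\), and put \(D=\sum_i(b_i-a_i)\).
Since \(d_1\) and \(d_2\) end at zero, the polynomial in the register after the second phase is
\begin{equation}\label{eq-poly}
\sum_{i=1}^N\bigl((t+a_i)^2+(t+b_i)^2\bigr)+2N(t+m)^2-2D(t+m).
\end{equation}
The final position is zero, so the third phase does not change the constant term.
That term is
\[
\sum_{i=1}^N\bigl((a_i+m)^2+(b_i-m)^2\bigr),
\]
and it must vanish.
Every trip therefore has exactly \(2m\) counted steps.
Since \(d_3\) ends at zero, \(N\leq2m\).
If \(u_j\) and \(v_j\) are the exponent sums of \(x_j\) and \(y_j\) in the input, then the counter \(c_j\) gives \(u_j+2mv_j=0\).
As \(\len{u_j}<N\leq2m\), we conclude that \(u_j=v_j=0\).

Conversely, let an input of length \(N-1\) have all exponent sums zero.
Choose \(m=N\), \(a_i=-m\), and \(b_i=m\).
All counters can then be brought to zero, and \eqref{eq-poly} equals \(4Nt^2\), which the third phase cancels at position zero.
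This path has length \(O(N^2)\).
\end{proof}

Hirsch length does not increase on passing to a virtual section.
The case \(k=8\) is thus the counterexample mentioned in the introduction.

For groups with a free subsemigroup, we check a derivation by comparing two strings.
This device is familiar from Post's correspondence problem and from the work of Baker and Book~\cite{BB}.

\begin{prop}\label{prop-free}
If \(G\) contains a free subsemigroup of rank two, then a \(G^2\)-automaton accepts the word problem of \(F_2\) in quadratic time.
\end{prop}

\begin{proof}
Let \(\Sigma\) consist of two free generators and their inverses, and embed the free monoid \((\Sigma\cup\{\#\})^*\) in \(G\).
The automaton can then append letters to either of its two registers.

On input \(w\), it first appends \(w\#\) to the first register.
Next it guesses, letter by letter, any number \(r\geq0\) of pairs \((u_i,v_i)\) of words over \(\Sigma\), where \(v_i\) is obtained from \(u_i\) by deleting two adjacent inverse letters.
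While doing so, it appends \(v_i\#\) to the first register and \(u_i\#\) to the second.
It then appends one more \(\#\) to the second register.
Finally, any number of times, it multiplies both registers by the inverse in \(G\) of a common letter.
It can reach the identity if and only if
\[
w\#v_1\#\dotsm v_r\#=u_1\#\dotsm u_r\#\#.
\]
This equality says that the pairs form a free reduction of \(w\) to \(\varepsilon\).
Such a reduction has total length \(O(\len{w}^2)\).
\end{proof}

We use the following theorem of Chou~\cite{Cho}: a finitely generated elementary amenable group is virtually nilpotent or contains a free subsemigroup of rank two.

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
Condition (1) passes to direct powers, so it implies (2) by Corollary~\ref{cor-main}.

Assume (2).
The group \(G^2\) is amenable, so \(F_2\) is not a virtual section of it.
By Proposition~\ref{prop-free} and Chou's theorem, \(G\) is virtually nilpotent, say of Hirsch length \(h\).
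Suppose that (1) fails, so that \(U\) is a virtual section of \(G\) by Lemma~\ref{lem-minimal}.
Let \(r_n\) be the largest \(r\) such that \(\Z^r\) is a virtual section of \(G^n\).
Then \(n\leq r_n\leq hn\), and \(U\times\Z^{r_n}\) is a virtual section of \(G^{n+1}\).
For \(n\geq7\), Propositions~\ref{prop-simulation} and~\ref{prop-engel} give a \(G^{n+1}\)-automaton that accepts the word problem of \(\Z^{2r_n-6}\) in polynomial time.
By (2),
\[
r_{n+1}-6\geq2(r_n-6)\qquad(n\geq7).
\]
Since \(r_7\geq7\), the sequence \(r_n\) grows exponentially, contrary to \(r_n\leq hn\).
\end{proof}

The last proof stores the whole input in the register by means of rapidly increasing run lengths.
The words used for \(W\) are modeled on the words of Lejeune, Rigo, and Rosenfeld~\cite{LRR} that are determined by their values in a free nilpotent group of class two.

\begin{proof}[Proof of Theorem~\ref{thm-general}]
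Let \(\Sigma=\{1,\dots,k\}\).
It suffices to construct a labeled graph in which every \(w\in\Sigma^*\) is read by a path \(\alpha_w\) from the initial vertex such that all paths equivalent to \(\alpha_w\) read \(w\).
To accept a language \(L\), we then let \(S\) consist of the pairs formed by the target and the register label of \(\alpha_w\), for \(w\in L\).

If \(G\) contains a free subsemigroup of rank two, we embed \(\Sigma^*\) in \(G\) and copy the input to the register.
By Chou's theorem, Lemma~\ref{lem-minimal}, and Proposition~\ref{prop-simulation}(1), it remains to treat \(U\) and \(W\).

\emph{The group \(U\).}
For each input letter \(i\), the automaton takes a positive number of steps to the right, congruent to \(i\) modulo \(k\), deposits \(t^2\), and returns to its initial state.
The set \(X\) of positions of the deposits determines the input.
The register determines the sum of the elements of \(X\) and the sum of their squares.
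Call a finite set of positive integers \emph{rigid} if no other such set has the same two sums.
The empty set is rigid.
We show that if \(X\) is rigid, then so is \(X\cup\{x\}\) for all large \(x\).
This provides the paths \(\alpha_w\), by induction on \(\len{w}\).

Let the two sums of \(X\) be \(a\) and \(b\).
Suppose that \(Y\) has sums \(x+a\) and \(x^2+b\), and put \(y=\max Y\).
For large \(x\), the inequality \(y^2\leq x^2+b\) gives \(y\leq x\).
The inequality \(x^2\leq y(x+a)\) gives \(y\geq x-a\), so the other elements of \(Y\) have sum at most \(2a\).
If \(y<x\), it follows that \(x^2\leq(x-1)^2+4a^2\), which is false for large \(x\).
Hence \(y=x\), and \(Y\setminus\{x\}=X\) by rigidity.

\emph{The group \(W\).}
We use the auxiliary alphabet \(\Z/3\Z\).
To \emph{write} the symbol \(0\), \(1\), or \(2\) is to multiply the register by \(((t,0),1)\), \(((0,t),1)\), or \(((0,0),1)\), respectively.
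Number the places in a word from \(1\).
Call two words \emph{similar} if each symbol occurs equally often in both, and with the same sum of places.
The register determines the length of the written word and these data for \(0\) and \(1\), hence also for \(2\).
So words giving the same register content are similar.

Call a word \emph{cyclic} if each symbol \(a\) in it, except the last, is followed by \(a\) or \(a+1\).
Call a cyclic word \emph{rigid} if it is similar to no other cyclic word.
A cyclic word \(u\) ending in \(a\) is \emph{good} if \(u(a+1)^n\) is rigid for all \(n\geq1\).
The one-symbol word \(0\) is good.

Let \(u\) be a good word ending in \(a\), and put \(b=a+1\) and \(c=a+2\).
Let \(R\geq\len{u}\) be the sum of the places of \(a\) in \(u\).
We claim that \(ub^n\) is good for all \(n>R^2\).
Given \(j\geq1\), write \(ub^nc^j=vb^mc^j\) with \(\len{v}=R\).
A similar cyclic word has no \(a\) beyond place \(R\), so it has the form \(v'b^{m'}c^{j'}\) with \(\len{v'}=R\).
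If \(m'\neq m\), the sums of the places in the runs \(b^m\) and \(b^{m'}\) differ by at least \(R+m=\len{u}+n>R^2\).
The prefixes \(v\) and \(v'\) cannot make up this difference.
Thus \(m'=m\) and \(j'=j\).
Now \(v'b^m\) is cyclic and similar to the rigid word \(ub^n\), so the two are equal.
This proves the claim.

The automaton first writes \(0\).
For each input letter \(i\), it writes a non-empty run of the next symbol in \(\Z/3\Z\), of length congruent to \(i\) modulo \(k\).
At the end it writes the next symbol once and enters a final state.
The written word is cyclic and determines the input.
By the claim, for every input \(w\) the run lengths can be chosen so that the written word is rigid.
This gives the required path \(\alpha_w\).
\end{proof}

\end{document}
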